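# The least environment-assisted capacity of a quantum channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter showed in 2005 that a quantum channel with $d$-dimensional input carries at least $\frac12\log d$ classical bits per use if its environment may be measured and the result reported to the receiver. He showed that the factor $\frac12$ is optimal under a superadditivity conjecture, which was later disproved. We prove optimality unconditionally. There are channels whose capacity is at most $\frac12\log d+O((\log\log d)^3)$, even when codewords are entangled across all uses and the decoder is an arbitrary PPT measurement. To the same accuracy, we determine the least capacity under any given bound on the Kraus rank. It follows that environment-assisted classical capacity is not additive, and that the optimal factor in the violation is $2$.

## Introduction

A *channel* is a map $\Phi(\rho)=\operatorname{tr}_C V\rho V^*$, where
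$$V:A\to B\otimes C$$
is an isometry of finite dimensional Hilbert spaces. The receiver holds $B$, and $C$ is the *environment*. The least possible value of $\dim C$ is the *Kraus rank* of $\Phi$. We write $d=\dim A$, and take logarithms to base $2$.

A *code* of length $N$ and error $\epsilon$ consists of unit vectors $\varphi_1,\dots,\varphi_L$ in the range of $V^{\otimes N}$ and positive operators $M_1,\dots,M_L$ on $B^{\otimes N}\otimes C^{\otimes N}$, such that
$$\sum_iM_i=\mathbf 1,\qquad \langle\varphi_i,M_i\varphi_i\rangle\ge1-\epsilon .$$
We consider four increasingly large classes of decoding measurements $\{M_i\}$:

- $\to$: the environment is measured and the outcome is sent to the receiver, who then measures;
- $\leftrightarrow$: receiver and environment use local operations and two-way classical communication;
- $\mathrm{sep}$: each $M_i$ is a sum of positive product operators;
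- $\mathrm{ppt}$: each $M_i$ has positive partial transpose.

If $L^\bullet(N,\epsilon)$ is the largest size of a code whose decoder belongs to the class $\bullet$, the corresponding capacity is
$$\operatorname{Cap}^\bullet(\Phi)=\inf_{\epsilon>0}\ \limsup_{N\to\infty}\frac1N\log L^\bullet(N,\epsilon).$$
It does not depend on the choice of $V$. The number $\operatorname{Cap}^\to(\Phi)$ is the *environment-assisted classical capacity*.

Winter [21, Corollary 4] proved the first inequality in the chain
$$\tfrac12\log d\le \operatorname{Cap}^\to\le \operatorname{Cap}^\leftrightarrow\le \operatorname{Cap}^{\rm sep}\le \operatorname{Cap}^{\rm ppt}\le\log d. \tag{0.1}$$
The problem treated here is whether the factor $\frac12$ can be improved. It cannot, for any of the four capacities.

**Theorem A.** *There is an absolute constant $K$ with the following property. Let $d,k$ be positive integers and put $\ell=\min(\log k,\frac12\log d)$. There is a channel $\Phi$ with input dimension $d$ and Kraus rank at most $k$ such that*
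$$\operatorname{Cap}^{\rm ppt}(\Phi)\le\log d-\ell+K\log^3(\ell+2).$$

*Conversely, every channel with input dimension $d$ and Kraus rank at most $k$ satisfies $\operatorname{Cap}^\to(\Phi)\ge\log d-\ell$.*

*In particular, for each of the four capacities, the infimum over all channels with input dimension $d$ is $\frac12\log d+O((\log\log d)^3)$ as $d\to\infty$.*

The new assertion is the first one. The converse follows from [17] and [21].

**Corollary B.** *For each of the four capacities and all channels $\Phi,\Psi$,*
$$\operatorname{Cap}^\bullet(\Phi\otimes\Psi)\le2\big(\operatorname{Cap}^\bullet(\Phi)+\operatorname{Cap}^\bullet(\Psi)\big),$$
*and no smaller constant can replace $2$.*

*Remarks.* Correction of a channel by measuring its environment was introduced by Gregoratti and Werner [7]. Hayden and King [9] showed that one bit per use can always be sent when $d\ge2$. Watrous [20] found subspaces none of whose tensor powers has a locally distinguishable orthonormal basis. This excludes perfect transmission of $N\log d$ bits for every $N$, but gives no gap in the limiting rate. Later results on small dimensions and single uses can be found in [6], [15] and [18].

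The closest earlier work is [21]. There Winter bounds $\operatorname{Cap}^{\rm ppt}$ in terms of the least entanglement of a vector in the range of $V^{\otimes N}$. Random subspaces are highly entangled when $N=1$ [10]. To pass to all $N$ he assumed superadditivity of the entanglement of formation, and that assumption is false in general, by the work of Shor [16] and Hastings [8]. We know of no earlier unconditional example even of the strict inequality $\operatorname{Cap}^\to(\Phi)<\log d$.

Estimates of the largest Schmidt coefficient in tensor powers, such as Montanaro's [12], cannot replace the assumption. Every $d$-dimensional subspace of $B\otimes C$ contains a unit vector whose squared overlap with some unit product vector is at least $d/(\dim B\dim C)$. Hence such estimates, inserted in Winter's bound, never give less than $\log d$.

*Remarks.* Our main technical result, Theorem 4.1, is an inequality for a single isometry which allows the input to be entangled with arbitrary systems on both sides. It passes to tensor powers by induction. A similar induction, in which one copy is measured and the others are conditioned on the outcome, appears in [22].

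The isometry hands qubits alternately to the receiver and the environment. These qubits are selected by Trevisan's extractor [19], whose soundness against quantum side information was proved by De, Portmann, Vidick and Renner [4]. Repeated use of extractors to build explicit embeddings and uncertainty relations is an idea of Indyk [11] and of Fawzi, Hayden and Sen [5].

## 1. Entanglement and local measurements

This section contains two estimates. The first reduces Theorem A to a statement about entanglement, and the second introduces the quantity that we will follow through the construction.

All Hilbert spaces are finite dimensional. We write $S$ for von Neumann entropy and $\tau_X$ for the maximally mixed state on $X$, and we omit identity factors from tensor products. The *entanglement* $E(\varphi)$ of a unit vector $\varphi\in B\otimes C$ is the entropy of either of its marginals.

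The following result is due to Winter [21, Corollary 10]. We include a short version of his argument.

**Proposition 1.1.** *Suppose that, for every $N$, every unit vector $\varphi$ in the range of $V^{\otimes N}$ satisfies $E(\varphi)\ge Ne$. Then*
$$\operatorname{Cap}^{\rm ppt}(\Phi)\le\log\dim B+\log\dim C-e .$$

*Proof.* Fix $\gamma>1$, and let $\epsilon$ be so small that $c=\sqrt{1-\epsilon}-\gamma^{-1/2}>0$. Consider a PPT code of length $N$, error $\epsilon$ and size $L$. Put
$$b=(\dim B)^N,\qquad\delta=\log b-Ne,\qquad\Lambda=2^{\gamma(\delta+1)}.$$

Let $\varphi$ be a codeword, $M$ its decoding operator, and $\lambda_1,\dots,\lambda_b$ the eigenvalues of its marginal on $B^{\otimes N}$. Then $\sum_j\lambda_j\log(b\lambda_j)\le\delta$, and each term of this sum is at least $-1/b$. So the eigenvalues exceeding $\Lambda/b$ have total weight at most $(\delta+1)/\log\Lambda=1/\gamma$.

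Delete the corresponding terms from the Schmidt decomposition of $\varphi$, and call the result $\varphi_0$. Then $\|M^{1/2}\varphi_0\|\ge c$. The norm of the partial transpose of $|\varphi_0\rangle\langle\varphi_0|$ is the largest remaining $\lambda_j$. Since $M$ has positive partial transpose,
$$c^2\le\langle\varphi_0,M\varphi_0\rangle\le(\Lambda/b)\operatorname{tr}M .$$
Summing over the code gives $Lc^2\le\Lambda(\dim C)^N$. Hence
$$\operatorname{Cap}^{\rm ppt}(\Phi)\le\log\dim C+\gamma(\log\dim B-e),$$
and we let $\gamma$ decrease to $1$. ∎

Now let $\psi$ be a unit vector in $B\otimes A\otimes C$, where $A$ has a fixed orthonormal basis $\{|x\rangle\}$. Write
$$\psi=\sum_x\sqrt{p_x}\,|x\rangle\otimes\psi_x$$
with unit vectors $\psi_x\in B\otimes C$, and let $\rho_B,\rho_C$ be the marginals of $\psi$. Define
$$\overline E(\psi)=\sum_xp_xE(\psi_x),\qquad F(\psi)=-\langle\psi,\log(\rho_B+\rho_C)\psi\rangle .$$
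Here $\rho_B+\rho_C$ means $\rho_B\otimes\mathbf 1+\mathbf 1\otimes\rho_C$. Replacing $B$ and $C$ by the supports of the marginals shows that $F(\psi)$ is finite.

**Proposition 1.2.** $\ \overline E(\psi)-2\le F(\psi)\le S(\rho_B)$.

*Proof.* We may assume that $\rho_B$ and $\rho_C$ are invertible. The second inequality follows from $\rho_B+\rho_C\ge\rho_B$. For the first, it is enough to prove
$$-\langle\varphi,\log(\rho_B+\rho_C)\varphi\rangle\ge E(\varphi)-2 \tag{1.3}$$
for every unit vector $\varphi\in B\otimes C$, and then to average over $\varphi=\psi_x$.

Choose eigenbases $\{b_i\}$ and $\{c_j\}$ for $\rho_B$ and $\rho_C$, with eigenvalues $\alpha_i$ and $\beta_j$, and write $\varphi=\sum\varphi_{ij}\,b_i\otimes c_j$. Consider the vectors
$$b_i\otimes\sum_{j:\ \beta_j\le\alpha_i}\varphi_{ij}c_j\qquad\text{and}\qquad\Big(\sum_{i:\ \alpha_i<\beta_j}\varphi_{ij}b_i\Big)\otimes c_j .$$
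They are mutually orthogonal product vectors with sum $\varphi$. Enumerate them as $\eta_z$, and put $r_z=\|\eta_z\|^2$. Put $q_z=\alpha_i/2$ for a vector of the first kind and $q_z=\beta_j/2$ for one of the second.

Both $r$ and $q$ are probability distributions, and $\alpha_i+\beta_j\le4q_z$ whenever $b_i\otimes c_j$ occurs in $\eta_z$. The left side of (1.3) is therefore at least
$$-\sum_zr_z\log q_z-2\ \ge\ -\sum_zr_z\log r_z-2 .$$

We finish with the argument of [13]. The state $\zeta=\sum_z|\eta_z\rangle\langle\eta_z|$ satisfies $\zeta\le\zeta_B\otimes\mathbf 1$, because each $\eta_z$ is a product vector. Operator monotonicity of the logarithm gives
$$-\sum_zr_z\log r_z=-\langle\varphi,(\log\zeta)\varphi\rangle\ge-\operatorname{tr}(\varphi_B\log\zeta_B)\ge S(\varphi_B),$$
where $\varphi_B$ is the marginal of $\varphi$. If $\zeta$ is singular, add $\delta\mathbf 1$ to both sides of the operator inequality and let $\delta\downarrow0$. This proves (1.3). ∎

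## 2. Decoupling with a small ancilla

We next remove a fixed fraction of the qubits of a register so that they are almost maximally mixed and almost independent of a reference system. The ancilla used for this must be small, since every ancilla qubit is counted in Proposition 1.1.

**Theorem 2.1.** *There are constants $n_0,K_0$ such that the following holds. Let $A$ consist of $n\ge n_0$ qubits, and let $1\le a\le n/20$ be an integer. There is an isometry*
$$W:A\to D\otimes A',$$
*where $D$ has $a$ qubits and $A'$ has $n-a+s$ qubits, $0\le s\le K_0\log^2n$, such that the channel $\mathcal D=\operatorname{tr}_{A'}W(\cdot)W^*$ has the following property.*

*For every Hilbert space $R$ and all positive operators $\xi$ on $A\otimes R$ and $Y$ on $R$ with*
$$\operatorname{tr}\xi\le1,\qquad\xi\le\mathbf 1_A\otimes Y,\qquad\operatorname{tr}Y\le2\cdot4^a,$$
*we have*
$$\|(\mathcal D\otimes\mathrm{id})(\xi)-\tau_D\otimes\xi_R\|_1\le1/n .$$

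In the terminology of [3], $W$ will be built from a decoupling quantum extractor. We obtain that extractor from a classical linear one by encoding a random string in a Pauli operator, as in dense coding. For an earlier use of classical pseudorandom objects to select Pauli operators, see [2].

We first state the results on extractors that are needed. For a state $\rho_{XQ}$ with $X$ classical, $H_{\min}(X|Q)\ge h$ means that $\rho_{XQ}\le\mathbf 1_X\otimes Z$ for some $Z\ge0$ with $\operatorname{tr}Z\le2^{-h}$. A function
$$\operatorname{Ext}:\mathbb F_2^p\times\mathbb F_2^s\to\mathbb F_2^m$$
is a *quantum-proof strong $(h,\epsilon)$-extractor* if every such state satisfies
$$\tfrac12\,\mathbb E_y\|\rho_{\operatorname{Ext}(X,y)Q}-\tau\otimes\rho_Q\|_1\le\epsilon ,$$
where the seed $y$ is uniform. It is a *strong $(h,\epsilon)$-extractor* if this holds when $Q$ is trivial.

A *weak $(t,r)$-design* is a family of $t$-element sets $S_1,\dots,S_m\subseteq\{1,\dots,s\}$ such that $\sum_{j<i}2^{|S_i\cap S_j|}\le r(m-1)$ for every $i$.

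**(I)** [14, Lemma 15]. For all $t,m$ and $r>1$ there is a weak $(t,r)$-design with $s=t\lceil t/\ln r\rceil$.

**(II)** [4, Theorem 4.6]. If $f:\mathbb F_2^p\times\mathbb F_2^t\to\mathbb F_2$ is a strong $(h,\epsilon)$-extractor and $S_1,\dots,S_m$ is a weak $(t,r)$-design, then
$$\operatorname{Ext}(x,y)=\big(f(x,y|_{S_1}),\dots,f(x,y|_{S_m})\big)$$
is a quantum-proof strong $\big(h+rm+\log(1/\epsilon),\,3m\sqrt\epsilon\big)$-extractor.

**Lemma 2.2.** *Let $n$ be sufficiently large, $1\le a\le n/20$, and $p\le2n$. There is a quantum-proof strong $(n-6a-2,\,1/(2n))$-extractor*
$$\operatorname{Ext}:\mathbb F_2^p\times\mathbb F_2^s\to\mathbb F_2^{2a},\qquad s=O(\log^2n),$$
*which is linear in its first variable.*

*Proof.* Put $\epsilon=n^{-4}$, $h=\lceil8\log n\rceil$ and $l=\lceil9\log n\rceil+1$. Following the small-bias construction of [1], define
$$f(x,(\alpha,\beta))=\operatorname{Tr}_{\mathbb F_{2^l}/\mathbb F_2}\Big(\beta\sum_{i=1}^px_i\alpha^{i-1}\Big),\qquad\alpha,\beta\in\mathbb F_{2^l}.$$
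This is linear in $x$. For $x\ne0$, the mean of $(-1)^{f(x,y)}$ over $y=(\alpha,\beta)$ is the probability that $\alpha$ is a root of a nonzero polynomial of degree less than $p$. It is therefore at most $p2^{-l}\le\epsilon^2$.

If $X$ has min-entropy at least $h$ and $X'$ is an independent copy, then
$$\mathbb E_y\big(\mathbb E_X(-1)^{f(X,y)}\big)^2=\mathbb E_{X,X'}\,\mathbb E_y(-1)^{f(X+X',y)}\le2^{-h}+\epsilon^2\le2\epsilon^2 .$$
By the Schwarz inequality, $f$ is a strong $(h,\epsilon)$-extractor.

Apply (I) and (II) with $t=2l$, $r=2$ and $m=2a$. The seed has length $O(\log^2n)$. The entropy threshold is at most $4a+12\log n+1$, which is below $n-6a-2$ for large $n$. The error is $6a/n^2\le1/(2n)$. ∎

*Proof of Theorem 2.1.* Let $G=\mathbb F_2^{2n}$, with its standard symplectic form $[\cdot,\cdot]$. Let $w_g$, $g\in G$, be the self-adjoint Pauli unitaries on $A$, so that
$$w_gw_h=(-1)^{[g,h]}w_hw_g .$$
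Write $G=G_1\oplus G_2$, where $G_1$ belongs to the first $2a$ qubits and $G_2$ to the others. Take the extractor of Lemma 2.2 with source space $G_2$. By linearity, for each seed $y$ there are $u_1,\dots,u_{2a}\in G_2$ with
$$\operatorname{Ext}(g_2,y)=([u_i,g_2])_{i=1}^{2a}.$$

We adjust these vectors so that they define a tensor factor of $A$. Let $D$ be the first $a$ qubits, and let $e_1,\dots,e_{2a}$ be a symplectic basis of the corresponding subspace of $G$. Let $x_1,z_1,\dots,x_{2a},z_{2a}$ be a symplectic basis of $G_1$. Put
$$f_i=x_i+\sum_{j<i}\big([e_i,e_j]+[u_i,u_j]\big)z_j,\qquad v_i=f_i+u_i .$$
Then $[v_i,v_j]=[e_i,e_j]$ for all $i,j$. In particular the $v_i$ are linearly independent, and the $w_{v_i}$ satisfy the defining relations of the full matrix algebra on $D$. Hence there is a unitary $U_y$ on $A$ with $U_yw_{v_i}U_y^*=w_{e_i}$ for all $i$.

Define
$$W\eta=2^{-s/2}\sum_yU_y\eta\otimes|y\rangle ,$$
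and let $A'$ consist of the seed register and the $n-a$ qubits outside $D$. If $\theta_y$ is the marginal of $U_y\xi U_y^*$ on $D\otimes R$, then $(\mathcal D\otimes\mathrm{id})(\xi)=\mathbb E_y\theta_y$. So it suffices to prove
$$\mathbb E_y\|\theta_y-\tau_D\otimes\xi_R\|_1\le1/n. \tag{2.3}$$

Enlarge $R$ by one dimension, and replace $\xi$ and $Y$ by $\xi\oplus(1-\operatorname{tr}\xi)\tau_A$ and $Y\oplus1$. This does not change the left side of (2.3). We may thus assume that $\xi$ is a state, at the price of the weaker bound $\operatorname{tr}Y\le4^{a+1}$.

Choose $g=(g_1,g_2)\in G$ uniformly and apply $w_g$ to $A$. The resulting classical-quantum state satisfies
$$4^{-n}\sum_g|g\rangle\langle g|\otimes w_g\xi w_g\ \le\ \mathbf 1_{G_2}\otimes\big(4^{-n}\,\mathbf 1_{G_1}\otimes\mathbf 1_A\otimes Y\big).$$
Since $|G_1|=2^{4a}$, it follows that
$$H_{\min}(g_2\,|\,g_1AR)\ge n-6a-2 .$$
By Lemma 2.2, the string $\operatorname{Ext}(g_2,y)$ is uniform and independent of $g_1AR$, up to an average error of $1/n$ in trace norm. Now add $([f_i,g_1])_i$ to this string and discard $g_1$. The result is the string $z=([v_i,g])_i$, which is exactly uniform. Since these operations do not increase the trace norm,
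$$\mathbb E_y\mathbb E_z\|\xi_{y,z}-\tau_A\otimes\xi_R\|_1\le1/n . \tag{2.4}$$
Here $\xi_{y,z}$ is the average of $w_g\xi w_g$ over those $g$ which produce $z$, and $\tau_A\otimes\xi_R$ is the average over all $g$.

Fix $y$, and let $H$ be the span of the $v_i$. The $g$ which produce $z=0$ form $H^\perp$. Averaging conjugation over $H^\perp$ fixes $w_h$ for $h\in H$ and annihilates all other $w_h$. Hence
$$\xi_{y,0}=U_y^*(\theta_y\otimes\tau)U_y ,$$
where $\tau$ is maximally mixed on the qubits outside $D$. Every $\xi_{y,z}$ is a conjugate of $\xi_{y,0}$ by a Pauli unitary on $A$, and such a conjugation fixes $\tau_A\otimes\xi_R$. Therefore
$$\|\xi_{y,z}-\tau_A\otimes\xi_R\|_1=\|\theta_y-\tau_D\otimes\xi_R\|_1$$
for every $z$, and (2.4) is the required inequality (2.3). ∎

## 3. Transferring a register

We now estimate the effect on $F$ of handing the register $D$ to one of the two parties. The estimate holds for every input vector, with a loss that is independent of all dimensions. The hypotheses of Theorem 2.1 will hold automatically on the part of the vector where $\rho_B$ is not much smaller than $\rho_C$. On the remaining part, $\rho_C$ dominates the sum inside the logarithm.

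**Proposition 3.1.** *Let $W:A\to D\otimes A'$ be the isometry of Theorem 2.1. Let $\psi\in B\otimes A\otimes C$ be a unit vector with marginals $\sigma$ on $B$ and $\rho$ on $C$, and let $\omega$ be the marginal of $\psi'=W\psi$ on $D\otimes B$. Then for every $t\ge1$,*
$$\langle\psi',\log(2^a\omega+t\rho)\psi'\rangle\le\langle\psi,\log(\sigma+t\rho)\psi\rangle+7 .$$

*Proof.* We may assume that $\rho$ is invertible. Let $Q_j$ be its spectral projection for the interval $(2^{j-1},2^j]$, where $j$ ranges over the finitely many integers with $Q_j\ne0$. Put
$$t_j=t2^j,\qquad\psi_j=Q_j\psi,\qquad\psi_j'=W\psi_j .$$
We have
$$2^a\omega+t\rho\le\sum_j(2^a\omega+\sigma+t_j)\otimes Q_j,\qquad \sigma+t\rho\ge\tfrac12\sum_j(\sigma+t_j)\otimes Q_j .$$
Define operators on $D\otimes B$ by
$$T_j=\log(2^a\omega+\sigma+t_j)-\log(\sigma+t_j).$$
Since the logarithm is operator monotone and $W$ acts only on $A$, it is enough to show that
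$$\sum_j\langle\psi_j',T_j\psi_j'\rangle\le6. \tag{3.2}$$

We need two bounds on $T_j$. The average of the $4^a$ Pauli conjugates of $\omega$ on $D$ is $\tau_D\otimes\sigma$. Hence $2^a\omega\le4^a\,\mathbf 1_D\otimes\sigma$, and operator monotonicity gives
$$0\le T_j\le\log\big(1+4^a\sigma(\sigma+t_j)^{-1}\big)\le2a+1. \tag{3.3}$$
Next, the normalized partial trace $2^{-a}\operatorname{tr}_D$ is unital and completely positive, and it takes $2^a\omega$ to $\sigma$. By operator concavity of the logarithm,
$$2^{-a}\operatorname{tr}_DT_j\le\log(2\sigma+t_j)-\log(\sigma+t_j)\le1. \tag{3.4}$$

Let $P_j$ be the spectral projection of $\sigma$ for $[4^{-a}t_j,\infty)$. Positivity of $T_j$ implies
$$T_j\le2P_jT_jP_j+2P_j^\perp T_jP_j^\perp ,$$
and (3.3) implies $P_j^\perp T_jP_j^\perp\le\mathbf 1$. Since $\sum_j\|\psi_j'\|^2=1$, the inequality (3.2) will follow from
$$\sum_j\langle P_j\psi_j',T_jP_j\psi_j'\rangle\le2. \tag{3.5}$$

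To prove this, put $R=\bigoplus_jB$ and
$$\xi=\bigoplus_jP_j\big(\operatorname{tr}_C|\psi_j\rangle\langle\psi_j|\big)P_j,\qquad Y=\bigoplus_j2^jP_j,\qquad T=\bigoplus_jT_j .$$
Clearly $\operatorname{tr}\xi\le1$. The operator $\operatorname{tr}_C|\psi_j\rangle\langle\psi_j|$ has the same nonzero eigenvalues as $Q_j\rho$, so its norm is at most $2^j$. Thus $\xi\le\mathbf 1_A\otimes Y$. Moreover, if $\mu$ ranges over the eigenvalues of $\sigma$ with multiplicity,
$$\operatorname{tr}Y=\sum_\mu\ \sum_{j:\ 2^j\le4^a\mu/t}2^j\le\sum_\mu\frac{2\cdot4^a\mu}{t}\le2\cdot4^a .$$
So Theorem 2.1 applies. The left side of (3.5) equals $\operatorname{tr}\big(T\,(\mathcal D\otimes\mathrm{id})(\xi)\big)$. By (3.3) and (3.4), this is at most
$$\operatorname{tr}\big(T(\tau_D\otimes\xi_R)\big)+\frac{\|T\|}{n}\le1+\frac{2a+1}{n}\le2 .\qquad∎$$

## 4. Entanglement in tensor powers

By iterating Proposition 3.1 we divide $n$ qubits into two nearly equal parts. Whatever the input, this gives the two parties almost $n/2$ more units of entanglement than they would obtain from a measurement of those qubits.

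**Theorem 4.1.** *There is a constant $K_1$ such that the following holds, with $\Delta(x)=K_1\log^3(x+2)$. For every $n\ge1$ there is an isometry $V_n:A=(\mathbb C^2)^{\otimes n}\to B_0\otimes C_0$ with these properties.*

*(i) Each of $B_0$ and $C_0$ has at most $n/2+\Delta(n)$ qubits, and together they have at most $n+\Delta(n)$ qubits.*

*(ii) For all Hilbert spaces $B,C$ and every unit vector $\psi\in B\otimes A\otimes C$, the entanglement of $V_n\psi$ between $B\otimes B_0$ and $C\otimes C_0$ satisfies*
$$E(V_n\psi)\ge\overline E(\psi)+\frac n2-\Delta(n).$$

*Proof.* Choose $n_1\ge\max(2n_0,40)$ so that $2K_0\log^2\nu\le\lfloor\nu/40\rfloor$ for every $\nu\ge n_1$. We construct $V_n$ in rounds, maintaining an undistributed register which initially is $A$.

Suppose that this register has $\nu\ge n_1$ qubits, and put $a=\lfloor\nu/40\rfloor$. Apply the isometry of Theorem 2.1 and give its $a$-qubit output $D$ to the $B$ side. The new undistributed register has between $\nu/2$ and $\nu$ qubits, so Theorem 2.1 applies to it with the same $a$. Give this second output $D'$ to the $C$ side. That completes the round, and the number of undistributed qubits is now at most
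$$\nu-2a+2K_0\log^2\nu\le\nu-a\le\tfrac{79}{80}\,\nu .$$

After $J=O(\log(n+2))$ rounds, there remain $r<n_1$ undistributed qubits. Give them to the $B$ side. The composite of all these maps is $V_n$, and it does not depend on $B$, $C$ or $\psi$.

Let $m$ be the sum of the numbers $a$ over all rounds, and let $s$ be the total number of ancilla qubits introduced. Then $B_0$ has $m+r$ qubits, $C_0$ has $m$ qubits, and
$$2m+r=n+s,\qquad0\le s\le2JK_0\log^2n. \tag{4.2}$$
This proves (i) if $K_1$ is large enough.

For (ii), let $\psi^-$ and $\psi^+$ be the vectors before and after one round. Let $\widetilde B$ and $\widetilde C$ denote everything held by the two sides before that round. Apply Proposition 3.1 to the first transfer with $t=1$. Apply it to the second with $t=2^a$ and with the two sides interchanged. Together these give
$$\big\langle\psi^+,\log\big(2^a\rho_{\widetilde BD}+2^a\rho_{\widetilde CD'}\big)\psi^+\big\rangle\le\big\langle\psi^-,\log\big(\rho_{\widetilde B}+\rho_{\widetilde C}\big)\psi^-\big\rangle+14,$$
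that is,
$$F(\psi^+)\ge F(\psi^-)+a-14 .$$

Sum over the rounds and use both inequalities of Proposition 1.2. After the last round, the entropy of the $B$ side is at least $\overline E(\psi)-2+m-14J$. Adjoining the last $r$ qubits lowers this entropy by at most $r$, by the triangle inequality for entropy. Since $m\ge(n-r)/2$ by (4.2), we obtain
$$E(V_n\psi)\ge\overline E(\psi)+\frac n2-\frac{3n_1}2-14J-2 .$$
This is (ii), after increasing $K_1$ if necessary. ∎

**Corollary 4.3.** *For all $N\ge0$, all Hilbert spaces $B,C$, and every unit vector $\psi\in B\otimes A^{\otimes N}\otimes C$, the entanglement between $B\otimes B_0^{\otimes N}$ and $C\otimes C_0^{\otimes N}$ satisfies*
$$E(V_n^{\otimes N}\psi)\ge N\Big(\frac n2-\Delta(n)\Big).$$

*Proof.* The case $N=0$ is trivial. For $N\ge1$, expand $\psi=\sum_x\sqrt{p_x}\,|x\rangle\otimes\psi_x$ in the basis of the first copy of $A$. Apply $V_n$ to the other $N-1$ copies, and include their outputs in the two reference systems. Theorem 4.1(ii), applied to the first copy, gives
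$$E(V_n^{\otimes N}\psi)\ge\sum_xp_xE\big(V_n^{\otimes(N-1)}\psi_x\big)+\frac n2-\Delta(n).$$
The assertion follows by induction. ∎

## 5. Applications

It remains to insert these isometries into Proposition 1.1 and to adjust the dimensions.

*Proof of Theorem A.* Put $\Delta=\Delta(2\ell)$ and $n=\lfloor2\ell-2\Delta\rfloor$. We will find a channel with the required input dimension and Kraus rank such that
$$\operatorname{Cap}^{\rm ppt}(\Phi)\le\log d-\ell+3\Delta+2. \tag{5.1}$$
This suffices, because $3\Delta+2\le K\log^3(\ell+2)$ for an absolute constant $K$.

If $n<1$, then $\ell<\Delta+\frac12$ and the identity channel satisfies (5.1). So assume that $n\ge1$. Since $2^n\le4^\ell\le d$, the integer $q=\lceil d/2^n\rceil$ satisfies $\log q\le\log d-n+1$.

Embed $\mathbb C^d$ isometrically in $\mathbb C^q\otimes(\mathbb C^2)^{\otimes n}$ and apply $\mathbf 1\otimes V_n$. Give $\mathbb C^q\otimes B_0$ to the receiver and $C_0$ to the environment, and call the resulting channel $\Phi$. Its Kraus rank is at most
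$$\dim C_0\le2^{n/2+\Delta}\le2^\ell\le k .$$

Corollary 4.3, with $B=(\mathbb C^q)^{\otimes N}$ and $C=\mathbb C$, shows that the hypothesis of Proposition 1.1 holds with $e=n/2-\Delta$. Therefore
$$\operatorname{Cap}^{\rm ppt}(\Phi)\le\log q+(n+\Delta)-\Big(\frac n2-\Delta\Big)\le\log d-\frac n2+2\Delta+1 .$$
Since $n/2\ge\ell-\Delta-\frac12$, this proves (5.1).

For the converse, the case $\ell=\frac12\log d$ is Winter's inequality (0.1). For $\ell=\log k$ we use the theorem of Smolin, Verstraete and Winter [17, Theorem 8]. It states that, with a measured environment, quantum information can be sent at rate $\min\{S(\rho),S(\Phi(\rho))\}$ for every input state $\rho$. The same rate is then achievable for classical information. Take $\rho=\tau_A$ and an environment of dimension at most $k$. Subadditivity of entropy gives $S(\Phi(\tau_A))\ge\log d-\log k$, and hence $\operatorname{Cap}^\to(\Phi)\ge\log d-\log k$.

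The last assertion of the theorem follows from (0.1) and the case $k=d$. ∎

*Proof of Corollary B.* If $\Phi$ and $\Psi$ have input dimensions $d_1$ and $d_2$, then (0.1) gives
$$\operatorname{Cap}^\bullet(\Phi\otimes\Psi)\le\log d_1+\log d_2\le2\big(\operatorname{Cap}^\bullet(\Phi)+\operatorname{Cap}^\bullet(\Psi)\big).$$

To see that $2$ is optimal, let $\Phi$ be the channel of Theorem A with $k=d$, and let $C$ be its environment. Let $\Psi$ have one-dimensional input and output state $\tau_C$. Then $\operatorname{Cap}^\bullet(\Psi)=0$.

Each use of $\Psi$ gives the receiver and the environment a maximally entangled state of Schmidt rank $\dim C$. With it, the environment can teleport $C$ to the receiver by a measurement and a classical message. The receiver then holds the entire output of the isometry of $\Phi$, and can invert it. Thus
$$\operatorname{Cap}^\bullet(\Phi\otimes\Psi)=\log d,\qquad\operatorname{Cap}^\bullet(\Phi)+\operatorname{Cap}^\bullet(\Psi)=\big(\tfrac12+o(1)\big)\log d .\qquad∎$$

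*Remarks.* For the isometry $V_n$, Corollary 4.3 and Holevo's bound show that either party alone can decode at most $2\Delta(n)=O(\log^3n)$ bits per use. With classical communication they can decode $n/2+O(\log^3n)$ bits, and with a joint measurement they can decode $n$.

We have not determined the true order of the error term in Theorem A. The exponent $3$ comes from $O(\log n)$ rounds, each with a seed of length $O(\log^2n)$. The theorem also leaves open whether the four capacities in (0.1) can differ for an individual channel.

## References

1. N. Alon, O. Goldreich, J. Håstad and R. Peralta, *Simple constructions of almost $k$-wise independent random variables*, Random Structures Algorithms **3** (1992).
2. A. Ambainis and A. Smith, *Small pseudo-random families of matrices: derandomizing approximate quantum encryption*, Proc. RANDOM 2004.
3. M. Berta, O. Fawzi, V. B. Scholz and O. Szehr, *Variations on classical and quantum extractors*, arXiv:1402.3279.
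4. A. De, C. Portmann, T. Vidick and R. Renner, *Trevisan's extractor in the presence of quantum side information*, SIAM J. Comput. **41** (2012); arXiv:0912.5514.
5. O. Fawzi, P. Hayden and P. Sen, *From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking*, J. ACM **60** (2013).
6. I. George and M. A. Alhejji, *Local distinguishability of multipartite orthogonal quantum states: generalized and simplified*, arXiv:2601.20074.
7. M. Gregoratti and R. F. Werner, *Quantum lost and found*, J. Modern Optics **50** (2003).
8. M. B. Hastings, *Superadditivity of communication capacity using entangled inputs*, Nature Physics **5** (2009).
9. P. Hayden and C. King, *Correcting quantum channels by measuring the environment*, Quantum Inf. Comput. **5** (2005); arXiv:quant-ph/0409026.
10. P. Hayden, D. Leung and A. Winter, *Aspects of generic entanglement*, Comm. Math. Phys. **265** (2006).
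11. P. Indyk, *Uncertainty principles, extractors, and explicit embeddings of $\ell_2$ into $\ell_1$*, Proc. STOC 2007.
12. A. Montanaro, *Weak multiplicativity for random quantum channels*, Comm. Math. Phys. **319** (2013).
13. M. B. Plenio, S. Virmani and P. Papadopoulos, *Operator monotones, the reduction criterion and the relative entropy*, J. Phys. A **33** (2000).
14. R. Raz, O. Reingold and S. Vadhan, *Extracting all the randomness and reducing the error in Trevisan's extractors*, J. Comput. System Sci. **65** (2002).
15. S. Roy Chowdhury, S. Saha, S. B. Ghosh, R. Adhikary and T. Guha, *Minimal help, maximal gain: environmental assistance unlocks encoding strength*, arXiv:2509.09340.
16. P. W. Shor, *Equivalence of additivity questions in quantum information theory*, Comm. Math. Phys. **246** (2004).
17. J. A. Smolin, F. Verstraete and A. Winter, *Entanglement of assistance and multipartite state distillation*, Phys. Rev. A **72** (2005); arXiv:quant-ph/0505038.
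18. Z. Song, L. Chen and D. Ž. Đoković, *The existence of distinguishable bases in three-dimensional subspaces of qutrit-qudit systems under one-way local operations and classical communication*, arXiv:2307.01980.
19. L. Trevisan, *Extractors and pseudorandom generators*, J. ACM **48** (2001).
20. J. Watrous, *Bipartite subspaces having no bases distinguishable by local operations and classical communication*, Phys. Rev. Lett. **95** (2005).
21. A. Winter, *On environment-assisted capacities of quantum channels*, Markov Process. Related Fields **13** (2007). Statement numbers refer to arXiv:quant-ph/0507045.
22. D. Yang, M. Horodecki, R. Horodecki and B. Synak-Radtke, *Irreversibility for all bound entangled states*, Phys. Rev. Lett. **95** (2005).
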